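# The limit laws of the maximal offspring in a conditioned branching process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all laws that arise as limits of the centred and rescaled maximal outdegree of a Galton–Watson tree conditioned on having $n$ vertices. The offspring law may be critical or subcritical. It is only required to lie in the Feller class, which contains all laws with finite variance. There are four families of limits: the Gumbel law, the Fréchet laws of index at least $2$, the largest jumps of stable excursions, and the spectrally negative stable laws of index between $1$ and $2$. We identify the domains of attraction of the first three families, and show that a non-normal stable limit forces a regularly varying tail.

## 1. Introduction and main results

### 1.1 The largest degree

Let $\xi$ be a random non-negative integer with $p_k=\mathbb P(\xi=k)$ and $p_0>0$, whose support is unbounded and has greatest common divisor $1$. We write $\Delta_n$ for the maximal outdegree of a $\xi$-Galton–Watson tree conditioned on having $n$ vertices. Exponential tilting of $\xi$ leaves this tree unchanged. Hence, with $m=\mathbb E[\xi]$, we may normalize the offspring law so that
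$$
m=1,\qquad\text{or}\qquad m<1\ \text{ and }\ \mathbb E[e^{t\xi}]=\infty\ \text{ for all }t>0, \tag{1.1}
$$
see [11]. We assume that the normalized law satisfies Feller's condition
$$
\limsup_{x\to\infty}\frac{x^2\,\mathbb P(\xi>x)}{\mathbb E[\xi^2;\xi\le x]}<\infty . \tag{1.2}
$$
This is the condition for sums of independent copies of $\xi$ to be stochastically compact [7]. It holds if the variance is finite, if $\xi$ lies in a stable domain of attraction, or if $\limsup \mathbb P(\xi>Kx)/\mathbb P(\xi>x)<1$ for some $K$. It imposes no regularity on the individual probabilities $p_k$.

We ask for which non-degenerate laws $G$ there are $a_n>0$ and $b_n$ with
$$
\frac{\Delta_n-b_n}{a_n}\xrightarrow{\ d\ }G . \tag{1.3}
$$
For maxima of independent variables, the answer is the Fisher–Tippett–Gnedenko theorem [16]. Our first result is its counterpart for conditioned trees.

Two laws have the same *type* if they differ by an increasing affine map. For $1<\alpha<2$, let $M_\alpha$ be the law of the largest jump of the standard bridge, or equivalently the normalized excursion, of a spectrally positive $\alpha$-stable process.

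**Theorem 1.1.** *Assume (1.1) and (1.2). If (1.3) holds, then $G$ has the type of one of the following laws:*

1. *the Gumbel law;*
2. *a Fréchet law of index $\alpha\ge2$;*
3. *$M_\alpha$ with $1<\alpha<2$;*
4. *a stable law of index $1\le\alpha\le2$ without positive jumps.*

*Each of these laws occurs.*

All four families are known from work that starts with a regularity assumption on $\xi$ and derives a limit. The first two appear in Janson's treatment of critical trees with finite variance [11, Sec. 19]. The third follows from Duquesne's invariance principle [6].

The fourth describes condensation, which was found by Jonsson and Stefánsson [12]. Stable fluctuations were proved by Janson [11, Thm. 19.34] for power laws, and by Kortchemski [13], using [1], for regularly varying $p_k$. Stufler [19] sharpened this to a local limit theorem, and that paper is our starting point. The index $1$ was treated by Kortchemski and Richier [14], Kortchemski and Vetter [15], and Baeriswyl and Stufler [2].

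For irregular $p_k$, a subcritical tree may have several macroscopic degrees or none along subsequences [11, Sec. 19]. Theorem 1.1 shows that such behaviour never produces a new limit law.

### 1.2 Domains of attraction

**Theorem 1.2.** *Assume (1.1) and (1.2), and let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$ with partial sums $S_n$.*

a) *Let $G$ be Gumbel, or Fréchet of index at least $2$. Then (1.3) holds if and only if $m=1$ and $(\max_{i\le n}\xi_i-b_n)/a_n$ converges to $G$.*

b) *Let $1<\alpha<2$. Then (1.3) holds with $G=M_\alpha$ for some $a_n,b_n$ if and only if $m=1$ and $\mathbb P(\xi>x)$ varies regularly with index $-\alpha$.*

c) *If (1.3) holds with $G$ stable of index $\alpha<2$, then $\mathbb P(\xi>x)$ varies regularly with index $-\alpha$, and $(n-S_n-b_n)/a_n$ converges to $G$. Moreover, $m<1$ or $\alpha=1$.*

**Corollary 1.3.** *Assume (1.1) and (1.2).*

a) *If $m<1$ and $\xi$ has finite variance, then the only possible limit law of $\Delta_n$ is the normal law.*

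b) *If $m=1$ and $\mathbb E[\xi^{1+\varepsilon}]<\infty$ for some $\varepsilon>0$, then $\Delta_n$ has a non-degenerate limit law if and only if $\max_{i\le n}\xi_i$ has one.*

The conditions in Theorem 1.2 c) are only claimed to be necessary. We do not determine the domain of attraction of the normal law, and we do not know whether (1.2) can be dropped.

The proof distinguishes whether the drift of the Łukasiewicz walk stays bounded on the scale of its fluctuations. If it does (Section 3), the main step is a rigidity property of Lévy bridges.

If it does not (Section 4), we first find a sparse sequence of sizes at which condensation occurs. This step is in the spirit of the lower limit theorems of Rudin [17] and Foss and Korshunov [9]. Near those sizes, (1.3) yields a functional equation, which we solve in the Appendix. We then follow the tree backwards in $n$, to discard the spurious solutions and to reach all large sizes.

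Three classical characterizations of exponential families reappear along the way. They concern the normal and gamma families [3], the log-gamma family [8], and power variance functions [4]. We prove the forms that we need.

## 2. Conditioned random walks

We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if also $B\lesssim A$. Our arguments concern sequences whose index is suppressed, and we pass to subsequences freely. An estimate proved for every sequence in some range holds uniformly in that range. For regular variation we refer to [5]. In (1.3) we shift $G$ so that $0$ lies in its support.

### 2.1 Trees of consecutive sizes

By the cycle lemma, $\Delta_n$ is distributed like $\max_{i\le n}\xi_i$ given $S_n=n-1$. Let $N_k$ be the number of vertices of outdegree $k$. Under (1.1), $N_k/n\to p_k$ in probability for each $k$, by [11, Thm. 7.11]. The outdegrees add up to $n-1$, so the two largest have sum at most $(1-m+o_p(1))n$. In particular, (1.3) implies
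$$
b_n\le(1-m+o(1))\,n. \tag{2.1}
$$
Set $\operatorname{dist}(n,n')=|b_{n'}-b_n|/a_n+|\log(a_{n'}/a_n)|$.

**Lemma 2.1.** *The total variation distance between $\Delta_n$ and $\Delta_{n+1}$ tends to zero. Hence (1.3) implies $\operatorname{dist}(n,n+1)\to0$.*

*Proof.* The unconditioned tree has degree profile $(N_k)$, of size $n$, with probability $(n-1)!\prod_kp_k^{N_k}/N_k!$. Fix $j\ge1$ with $p_j>0$. Adding one vertex of outdegree $j$ and $j-1$ leaves maps profiles of size $n$ injectively to profiles of size $n+j$. It multiplies the probability by
$$
\frac{n(n+1)\cdots(n+j-1)\,p_j\,p_0^{j-1}}{(N_j+1)(N_0+1)\cdots(N_0+j-1)} .
$$
On typical profiles this factor is $1+o(1)$ and the maximum is unchanged. Typical profiles of size $n+j$ lie in the image. So $\Delta_n$ and $\Delta_{n+j}$ are close in total variation, and $1$ is an integer combination of such $j$. The last claim follows by convergence of types. ∎

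### 2.2 Scales

Define
$$
V(x)=\mathbb E[\xi^2;\xi\le x],\quad Q(x)=\mathbb E\Big[1\wedge\frac{\xi^2}{x^2}\Big],\quad d(x)=1-\mathbb E[\xi\wedge x],\quad D(x)=\frac{d(x)}{xQ(x)} .
$$
Since $Q'(x)=-2V(x)/x^3$, condition (1.2) gives $\delta\in(0,1)$ such that, for large $x$ and all $s\ge1$,
$$
Q(x)\asymp V(x)/x^2,\qquad s^{-2}Q(x)\le Q(sx)\le s^{-\delta}Q(x). \tag{2.2}
$$
Define $W_n$ by $nQ(W_n)=1$, and put $c_n=n\,d(W_n)$. These are the scale and the centre of $n-S_n$, and $c_n/W_n=D(W_n)$. As $d'(x)=-\mathbb P(\xi>x)$,
$$
0\le c_{n'}-\tfrac{n'}{n}\,c_n\le W_n-W_{n'}\qquad(n'\le n). \tag{2.3}
$$
Recall that $\xi$ is attracted to the normal law if and only if $\mathbb P(\xi>x)=o(Q(x))$. In that case $Q$ varies regularly with index $-2$, and $m=1$ implies $D(x)\to0$.

We also use an inequality of Fuk–Nagaev type. If $NQ(z)\le1$, then
$$
\mathbb P\big(S_N\ge N\mathbb E[\xi\wedge z]+x,\ \max_{i\le N}\xi_i\le z\big)\le e\,(NQ(z))^{x/z}. \tag{2.4}
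$$
This is Chernoff's bound with the parameter $s$ given by $e^{sz}=1/(NQ(z))$.

### 2.3 Local estimates

The next lemma is a version for arrays of the estimates in [7, 10].

**Lemma 2.2.** *Let $N,R\to\infty$, and let $q$ be a sequence of laws on $\mathbb N_0$ with $q_k\gtrsim p_k$ uniformly for $k\le R$. Suppose that $w^2\asymp NV(R)$ and $w\gtrsim R$. Then $\sup_s\mathbb P_q(S_N=s)\lesssim1/w$. If $(S_N-s_0)/w$ converges in law, then the limit has a rapidly decreasing characteristic function, and its density $f$ satisfies*
$$w\,\mathbb P_q(S_N=s)=f((s-s_0)/w)+o(1)\qquad\text{uniformly in } s.$$

*Proof.* The characteristic function $\varphi$ of $q$ satisfies $1-|\varphi(t)|^2\gtrsim\sum_{k\le R}p_k(1-\cos tk)$. For small $|t|$ this is $\gtrsim t^2V(R\wedge|t|^{-1})$. It is bounded below on the rest of $[-\pi,\pi]$. By (2.2),
$$|\varphi(t)|^N\le\exp\big(-c\min(w^2t^2,|wt|^\delta)\big)\qquad(|t|\le\pi).$$
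The claims follow by Fourier inversion and dominated convergence. ∎

Let $\mathcal S$ be the class of infinitely divisible laws without positive jumps whose characteristic function decreases rapidly. Such a law has a smooth density $h$ with $\int e^{zu}h(u)\,du<\infty$ for all $z\ge0$. Its support is the closure of an interval $(-\infty,r)$ with $r\le\infty$, see [18, Thm. 24.10]. Writing $h$ as a convolution square shows that $h>0$ on $(-\infty,r)$.

Along subsequences, $(n-S_n-c_n)/W_n$ converges to a law in $\mathcal S$. We always denote its density by $h$ and its endpoint by $r$. We write $\Pi$ for the vague limit of $n\,\mathbb P(\xi/W_n\in\cdot)$ and $\sigma^2$ for the Gaussian part, so that $\sigma^2+\int(1\wedge y^2)\,\Pi(dy)=1$.

Note that $r>0$. Indeed, replacing each $\xi_i$ by $\xi_i\wedge W_n$ gives a centred limit with the same endpoint. The same holds with $W_n$ replaced by any $W\asymp W_n$ and $c_n$ by $n\,d(W)$.

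## 3. The case of bounded drift

Consider a sequence of sizes along which $D(W_n)$ is bounded. Then $m=1$. Along a subsequence, $(S_{\lfloor nt\rfloor}-\lfloor nt\rfloor)/W_n$ converges to $X_t$ for all $t>0$, where $X$ is a Lévy process with Lévy measure $\Pi$. Fatou's lemma gives $\mathbb E[X_1]\le0$.

Let $f_t$ be the density of $X_t$, and let $f_t^x$ be the density after deleting all jumps larger than $x$. Both laws have non-positive mean, so both densities are positive at $0$. Put $\bar\Pi(x)=\Pi((x,\infty))$.

### 3.1 Subsequential limits

**Lemma 3.1.** *Let $t>0$ and $N=\lfloor nt\rfloor$.*

a) *If $\Pi=0$, then $\sup_x|\mathbb P(\Delta_N\le x)-\mathbb P(\xi\le x)^N|\to0$.*

b) *If $\Pi\ne0$, then $\Delta_N/W_n$ converges to the law with distribution function*
$$\Phi_t(x)=e^{-t\bar\Pi(x)}f^x_t(0)/f_t(0).$$
*This law is non-degenerate and has lower endpoint $0$.*

*In particular, if (1.3) holds and $\liminf D<\infty$, then $G\notin\mathcal S$.*

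*Proof.* Let $\mathbb P^x$ refer to steps conditioned to be at most $x$. Then
$$
\mathbb P(\Delta_N\le x)=\mathbb P(\xi\le x)^N\,\frac{\mathbb P^x(S_N=N-1)}{\mathbb P(S_N=N-1)} . \tag{3.1}
$$

a) Applying Lemma 2.2 to the second half of the steps gives $\mathbb P(\Delta_N\le x)\lesssim\mathbb P(\xi\le x)^{\lfloor N/2\rfloor}$. So we may assume that $N\mathbb P(\xi>x)$ is bounded. The conditioning then replaces $O_p(1)$ steps of size $o_p(W_n)$, and does not affect the weak limit of the sum. Also $V(x\wedge W_n)\sim V(W_n)$, because $\Pi=0$. By Lemma 2.2 the quotient in (3.1) tends to $1$.

b) The convergence follows from (3.1) and Lemma 2.2, and $\Phi_t(x)>0$ for all $x>0$. Counting paths with exactly one jump above $x$ shows that $\Phi_t(x)<1$ whenever $\int_{(x,\infty)}f_t^x(-y)\,\Pi(dy)>0$. The lower endpoint of $f^x_t$ is negative and does not depend on $x$. If it is finite, then $\sigma=0$ and $\Pi$ charges every neighbourhood of $0$. So the integral is positive for small $x$.

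Now assume (1.3). In case a), every power of the distribution function of $G$ has the type of $G$, so $G$ is Gumbel, Fréchet or Weibull [16]. In case b), $G$ is bounded below. None of these laws lies in $\mathcal S$. ∎

### 3.2 Rigidity of Lévy bridges

**Lemma 3.2.** *Suppose that $D$ is bounded, (1.3) holds, and $\Pi\ne0$. Then $X$ is a centred stable process whose index lies in $(1,2)$ and is determined by $G$.*

*Proof.* Passing to the limit in $d(x)\lesssim xQ(x)$ gives
$$
-\mathbb E[X_1]+\int_x^\infty\bar\Pi(y)\,dy\lesssim\frac{\sigma^2}x+\int\min\Big(x,\frac{y^2}x\Big)\Pi(dy)\qquad(x>0).
$$
Letting $x\to\infty$ shows that $X$ is centred. Letting $x\to0$ shows that $X$ has unbounded variation.

Put $\nu(x)=\int_{(x,\infty)}y\,\Pi(dy)$ and
$$
\psi_x(\theta)=\tfrac12\sigma^2\theta^2+\int_{(0,x]}(e^{\theta y}-1-\theta y)\,\Pi(dy)-\theta\nu(x)-\bar\Pi(x).
$$
Its minimizer $\theta_x\ge0$ solves
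$$
\sigma^2\theta_x+\int_{(0,x]}y\,(e^{\theta_xy}-1)\,\Pi(dy)=\nu(x). \tag{3.2}
$$
Let $I(x)=-\psi_x(\theta_x)$ and $s_x^2=\psi_x''(\theta_x)$. For $x<x'$ we have
$$
\psi_{x'}(\theta)-\psi_x(\theta)=\int_{(x,x']}e^{\theta y}\,\Pi(dy). \tag{3.3}
$$
Hence $I$ is non-increasing and not constant. Both $I(x)$ and $\theta_x$ tend to $0$ as $x\to\infty$. By (2.2) and (3.2), $x^2\lesssim s_x^2\lesssim1$ for $x\le1$.

By Lemma 3.1 we may shift $G$ so that $\Phi_t(x)=G(x/a(t))$, with $a$ continuous. Tilting by $\theta_x$ and applying the central limit theorem for densities gives, for each fixed $x$ as $t\to\infty$,
$$
\log G(x/a(t))=-tI(x)-\log s_x+C(t)+o(1). \tag{3.4}
$$
As $I$ is not constant, $\Phi_t(x)\to0$ for some $x$. Thus $a(t)\to\infty$.

Given $\rho>0$, choose $t'$ with $a(t')=\rho\,a(t)$. Then (3.4) yields, pointwise in $x$,
$$
tI(x)-t'I(\rho x)+C(t')-C(t)\longrightarrow\log s_{\rho x}-\log s_x .
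$$
Since $t\to\infty$, the functions $I(\rho\,\cdot)$, $I$ and $1$ are linearly dependent. Using $I(\infty)=0$, we see that $I(\rho\,\cdot)$ is a multiple of $I$ for every $\rho$. Hence $I(x)=c_1x^{-\alpha}$ with $c_1,\alpha>0$.

The limit $\log s_{\rho x}-\log s_x$ lies in the span of $I$ and $1$. It is $O(|\log x|)$ near $0$, so it is constant in $x$. Hence $s_x=c_2x^\gamma$ for some $\gamma$.

By (3.3), $\Pi$ has the density $e^{-x\theta_x}|I'(x)|$, and $s_x^2\,\partial_x\theta_x=xI'(x)$. Therefore $\theta_x=c_3x^{-\beta}$ with $\beta=\alpha+2\gamma-1>0$, and
$$
\Pi(dx)=c_1\alpha\,x^{-1-\alpha}\exp(-c_3x^{1-\beta})\,dx .
$$
If $\beta<1$, the right side of (3.2) decays faster than every power as $x\to\infty$, while the left side is $\gtrsim\theta_x$. If $\beta>1$, then $\nu(0)<\infty$, and letting $x\to0$ in (3.2) gives $\sigma=0$. This contradicts unbounded variation.

So $\beta=1$, and $\Pi$ is stable of index $\alpha$. Integrability forces $1<\alpha<2$. Then $\gamma>0$, and $\sigma\le s_x\to0$ as $x\to0$.

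Finally, let $L(u)=\log(G(2u)/G(u))$. By (3.4), $L(u)/L(2u)\to2^\alpha$ as $u\downarrow0$. So $G$ determines $\alpha$. ∎

**Proposition 3.3.** *Suppose that $D$ is bounded and (1.3) holds. Then $m=1$, and one of the following holds:*

- *$\xi$ is attracted to the normal law, $(\max_{i\le n}\xi_i-b_n)/a_n\to G$, and $G$ is Gumbel, or Fréchet of index at least $2$;*
- *the tail of $\xi$ varies regularly with index $-\alpha\in(-2,-1)$, and $G$ has the type of $M_\alpha$.*

*Proof.* By Lemma 3.2, the limit points of $Q(2x)/Q(x)$ lie in $\{1/4,2^{-\alpha}\}$. They form a connected set. So either $\Pi=0$ along every sequence, or $X$ is the same stable process along every sequence. Now apply Lemma 3.1. In the first case, unbounded support excludes the Weibull laws, and attraction to the normal law excludes Fréchet laws of index below $2$. ∎

## 4. The case of unbounded drift

Throughout this section we assume (1.3) and $\limsup D=\infty$.

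### 4.1 One large step

We work in one of two settings.

- In the *plain setting*, $\pi=q=p$.
- In the *tilted setting*, $m<1$ and all moments of $\xi$ are finite. There are sequences $\theta_1\to0$ and $y\to\infty$ with
$$\pi_k=\frac{p_ke^{\theta_1k}}{\sum_{i\le y}p_ie^{\theta_1i}},\qquad q_k=\pi_k\mathbf 1_{k\le y},$$
and the fourth moment of $q$ is bounded. We only consider sizes $n\le(1+o(1))y/(1-m)$, and we redefine $c_n=n(1-\sum_kkq_k)$. Then (2.3) still holds, and under $q$ the density $h$ is normal.

Consider the sequences $(k_1,\dots,k_n)$ with sum $n-1$, weighted by $\prod_i\pi_{k_i}$. In the tilted setting we allow at most one entry above $y$. Let $Z_n$ be the total weight and $F_n$ the law of the maximum. By Section 2.1, $F_n$ is within $o(1)$ of the law of $\Delta_n$ in total variation. Clearly
$$
n\pi_x\mathbb P_q\big(S_{n-1}=n-1-x,\ \max_i\xi_i<x\big)\le Z_nF_n(x)\le n\pi_x\mathbb P_q(S_{n-1}=n-1-x). \tag{4.1}
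$$
The two probabilities differ by $O(nQ(x))\sup_s\mathbb P_q(S_{n-2}=s)$, and $nQ(x)\to0$ when $x/W_n\to\infty$.

Suppose that $c_n/W_n\to\infty$. For $n'=n+t\,nW_n/c_n$ and $x=c_n+uW_n$, with $t$ and $u$ bounded, Lemma 2.2 gives
$$
Z_{n'}F_{n'}(x)=\frac{n\pi_x}{W_n}\big(h(u-t)+o(1)\big). \tag{4.2}
$$
This leads us to the measure
$$
\mu_n=\frac n{W_nZ_n}\sum_x\pi_x\,\delta_{(x-c_n)/W_n}.
$$

### 4.2 Sizes at which condensation occurs

**Lemma 4.1.** *For every $\eta>0$ there are a setting, a constant $K$, and a sequence of sizes $n$ such that $c_n/W_n\to\infty$, the interval $[c_n-KW_n,c_n+KW_n]$ has $F_n$-mass at least $1-\eta$, and*
$$
\mu_n([-k,k])\lesssim k^3e^{o(1)k^2}\qquad\text{uniformly for }1\le k\le c_n/(2W_n). \tag{4.3}
$$

*Proof when $\xi$ has an infinite moment.* We use the plain setting. We first find $x\to\infty$ and constants $A,L$ with the following property. With $P=\mathbb P(x<\xi\le Lx)$, $n=\lceil x/d(x)\rceil$, $W=W_n$ and $v=d(W)$,
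$$
W=o(x),\qquad nv\sim x,\qquad nP\gtrsim(W/x)^A,\qquad\mathbb P(\xi>\varepsilon x)\le C_\varepsilon P\ \text{ for all }\varepsilon>0. \tag{4.4}
$$

Suppose first that $\xi$ is not attracted to the normal law. Fix $\gamma\in(0,1/4]$ such that $\mathbb P(\xi>x)\ge\gamma Q(x)$ for arbitrarily large $x$. Start at a point where $D$ is large, and let $x$ be the first subsequent point where this inequality holds. On the way, $d\log D/d\log x\ge1-2\gamma-\gamma/D>0$. So we can arrange that $D(x)\to\infty$.

For $L$ large, (2.2) gives $P\asymp Q(x)$. Also $nQ(x)\sim1/D(x)\to0$, and $n(d(W)-d(x))\le\int_W^x(W/z)^\delta\,dz=o(x)$. Together with (2.2), this proves (4.4) with $A=2$.

If $\xi$ is attracted to the normal law, then $m<1$. Choose $B\ge2$ such that $x^B\mathbb P(\xi>x)$ is unbounded. Start at a large point where this function is at least half of its running supremum. Double $x$ until $\mathbb P(\xi>2x)\le\frac34\mathbb P(\xi>x)$. This terminates because $m<\infty$, and it preserves the property of the starting point. Since $n\asymp x$ and $W\le x^{2/3}$, we obtain (4.4) with $L=2$.

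We now average over the sizes $N\in[n/2,2Ln]$. By (4.2) and the end of Section 2.3,
$$Z_N\gtrsim\frac nW\,\mathbb P(W\le Nv-\xi\le2W).$$
Each integer in $(x,Lx]$ is counted for about $W/v$ values of $N$. Hence
$$
\sum_NZ_N\gtrsim nP/v. \tag{4.5}
$$

Consider sequences with maximum at most $\varepsilon x$. One half of such a sequence has a sum exceeding $(N/2)\,\mathbb E[\xi\wedge\varepsilon x]$ by at least $x/5$. Apply (2.4) to this half and Lemma 2.2 to the other. The total weight, summed over $N$, is
$$\lesssim\frac nW\Big(\frac W{\varepsilon x}\Big)^{\delta/(6\varepsilon)}.$$
We fix $\varepsilon<1/10$ so small that this is $o(nP/v)$.

Next consider sequences with a maximum $k>\varepsilon x$ such that $|k-Nv|>KW$. Let $\tau_k$ be the first time $i$ with $i-S_i=k$. The hitting time theorem says that
$$\mathbb P(S_{N-1}=N-1-k)=\frac{N-1}k\,\mathbb P(\tau_k=N-1).$$
So the total weight, summed over $N$, is
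$$
\lesssim\frac{n^2}x\,P\;\mathbb P\Big(\max_{i\le2Ln}|i-S_i-iv|>KW-1\Big)\lesssim K^{-\delta}\,\frac{nP}v .
$$
For the last bound, truncate the steps at $KW$ and use (2.2) and Kolmogorov's inequality.

Let $U_N$ be the weight at size $N$ of the two kinds of sequences just considered. Put
$$e_N=\frac nW\sum_{k\ge1}k^{-3}\,\mathbb P(\xi>\varepsilon x,\ |\xi-Nv|\le kW).$$
Then $\sum_Ne_N\lesssim nP/v$. By (4.5), for large constants $K$ and $C$ there is an $N$ with $U_N/\eta+e_N/C\le Z_N$. Since $c_N=Nv+O(W)$ and $W_N\asymp W$, these sizes have the required properties.

*Proof when all moments are finite.* Here $m<1$. Choose $C_0>\sup_kk^{10}\,\mathbb P(\xi>k-\sqrt k)$. Let $\theta(y)$ be the largest $\theta$ such that
$$
\sum_{k-\sqrt k<i\le k}p_ie^{\theta i}\le C_0k^{-10}\qquad\text{for all }1\le k\le y .
$$
By (1.1), $\theta(y)$ decreases to $0$. Take $y\to\infty$ through the points of strict decrease, and put $\theta=\theta(y)$. Then equality holds at $k=y$. Set
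$$
\gamma=\Big(\theta+\frac{\log y}y\Big)^{1/2},\qquad\Gamma(i)=\frac{\gamma\,(i-y)_+^2}y,\qquad\omega_i=p_ie^{\theta i-\Gamma(i)} .
$$
Let the integer $x\ge y$ maximize the $\omega$-mass of $(x-\sqrt y,x]$, and call the maximum $\Omega$. Then $\Omega\ge C_0y^{-10}$. Since $\omega_i\le e^{\theta i-\Gamma(i)}$, this forces $x\sim y$. Fix $\varepsilon=1/25$. Every interval of length $\sqrt y$ in $(\varepsilon y,\infty)$ has $\omega$-mass $O(\Omega)$.

We use the tilted setting with $\theta_1=\theta-\Gamma'(x)$, and choose $n$ with $c_n=x+O(1)$. With $s=\Gamma'(x)-\Gamma'(i)$, put
$$
B(i)=\Gamma(i)-\Gamma(x)-\Gamma'(x)(i-x)=s(x-i)-\frac{s^2y}{4\gamma}.
$$
Then $0\le B(i)\le\gamma(i-x)^2/y$ and $\pi_i\asymp\omega_ie^{B(i)-B(0)}$.

For $0\le i\le n$, tilt $q$ by $e^{sk}$ and call the result $q^s$. Its probabilities are $O(k^{-10})$. The change of measure contributes the factor $\exp(-s(x-i)+O(ns^2)+O(1))$. As $\gamma\to0$,
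$$
e^{B(i)}\,\mathbb P_q(S_{n-1}=n-1-i)\lesssim\mathbb P_{q^s}(S_{n-1}=n-1-i)\lesssim\frac{y^{-1/2}}{1+(x-i)^2/y}.
$$
For the last bound, note that the tilt moves the mean by $O(n|s|)=o(|x-i|)$. Then apply Chebyshev's inequality to one half of the steps and Lemma 2.2 to the other.

Let $Z^*=e^{-B(0)}n\Omega/\sqrt y$. By (4.2) and $B\ge0$, we have $Z_n\gtrsim Z^*$. By the last display, maxima $i>\varepsilon y$ with $|i-x|>K\sqrt y$ have weight $O(Z^*/K)$. The same change of measure with $i=0$, followed by (2.4), bounds the weight of maxima below $\varepsilon y$ by $O(e^{-B(0)}y^{-1/(2\varepsilon)})=o(Z^*)$. Finally, (4.3) follows from the upper bound on $B$. ∎

Fix $\eta$ so small that $G$ has no atom of mass $1-2\eta$ or more. We denote the sizes given by Lemma 4.1 by $n_0$, and abbreviate $a_0=a_{n_0}$ and $b_0=b_{n_0}$. Then
$$
a_0=O(W_{n_0}),\qquad b_0=c_{n_0}+O(W_{n_0}).
$$

### 4.3 Fluctuations of the order of the random walk

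Call a sequence of sizes *regular* if $c_n/W_n\to\infty$, $a_n\asymp W_n$, $b_n=c_n+O(W_n)$, and $\mu_n$ is bounded on compact sets. Along a subsequence, $\mu_n$ then converges vaguely to a measure $\mu$.

**Lemma 4.2.** *For a regular sequence there is an open interval $J\ni0$ such that, for $t\in J$ and $n'=n+(t+o(1))\,nW_n/c_n$,*
$$
\frac{\Delta_{n'}-c_n}{W_n}\xrightarrow{\ d\ }G_t(du)=C(t)\,h(u-t)\,\mu(du),\qquad\frac{Z_n}{Z_{n'}}\to C(t).
$$
*The laws $G_t$ have the type of $G$ and depend continuously on $t$. They have no limit point of that type at a finite endpoint of $J$.*

*Proof.* Call $t$ good if $h(\cdot-t)\mu\ne0$ and $\operatorname{dist}(n,n')$ is bounded for some $n'$ as in the statement. The point $0$ is good. At a good point, (4.2) shows that $Z_n/Z_{n'}$ is bounded above and below, and that the limit law is the normalization of $h(\cdot-t)\mu$.

Let $t$ be good and $\rho>0$. Suppose that $\operatorname{dist}(n',n'')\ge\rho$ for some $n''=n'+o(nW_n/c_n)$. By Lemma 2.1 we may choose $n''$ so that this distance tends to $\rho$. But the limit law at $n''$ is then $G_t$ as well, a contradiction. So the good points form an open set, the convergence holds for every choice of $n'$, and $G_t$ is continuous.

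Let $J$ be the component of $0$. Suppose that $G_t$ has a limit point of the type of $G$ at a finite endpoint $t_*$. If $h(\cdot-t_*)\mu=0$, then $G_t$ is carried by $[r+t_*,r+t]$ and degenerates. Otherwise $t_*$ is good, by a diagonal argument. Both are impossible. ∎

Thus Proposition A.1 of the Appendix applies to every regular sequence. If (4.3) holds, then its alternative (ii) is excluded, and hence $G\in\mathcal S$.

### 4.4 Fluctuations of smaller order

The aim of this subsection is the following result.

**Proposition 4.3.** *If $a_0=o(W_{n_0})$, then $G$ is normal.*

We decrease the size from $n_0$. The maximal degree then stays almost fixed, and the other degrees are pushed into a lower deviation. We first describe this regime.

Let $\Lambda(\lambda)=\log\sum_kq_ke^{\lambda(1-k)}$ and $v=\Lambda'$. By (2.2), as $\lambda\downarrow0$,
$$
\Lambda''(\lambda)\asymp V(1/\lambda),\qquad|\Lambda'''(\lambda)|\lesssim\frac{V(1/\lambda)}\lambda,\qquad v(\lambda)=1-\mathbb E_q[\xi\wedge\lambda^{-1}]+O(\lambda V(1/\lambda)).
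$$
In particular, $nv(1/W_n)=c_n+O(W_n)$.

Call $(n,x)$ *admissible* if $x/W_n\to\infty$ and $c_n-O(W_n)\le x\le(1-m+o(1))n$. Let $\lambda=\lambda(n,x)$ be the least $\lambda\ge1/W_n$ with $nv(\lambda)\ge x$. It tends to $0$. Put
$$
w^2=n\Lambda''(\lambda),\qquad E=\lambda w^2,\qquad I=\lambda^2w^2 .
$$
Then $I\asymp nQ(1/\lambda)\gtrsim(\lambda W_n)^\delta$, $w\lesssim W_n$, and $w\lesssim E\lesssim x$. If $I$ is bounded, then $x=c_n+O(W_n)$ and $E\asymp w\asymp W_n$. Where $\lambda>1/W_n$, we have
$$
\partial_x\lambda=1/w^2,\qquad\partial_n\lambda=-v/w^2 . \tag{4.6}
$$
Fix $\varepsilon>0$ so small that moving $x$ by $2\varepsilon E$ changes $\lambda$ by at most a factor $2$.

If $I\to\infty$, then the sums tilted by $e^{-\lambda k}$ satisfy Lyapunov's condition. By Lemma 2.2 and (4.1),
$$
Z_nF_n(x)=(1+o(1))\,\frac{n\pi_x}{\sqrt{2\pi}\,w}\,e^{n\Lambda(\lambda)-\lambda x}. \tag{4.7}
$$
By (2.2), the exponent satisfies $0\le\lambda x-n\Lambda(\lambda)=n\int_0^\lambda s\Lambda''(s)\,ds\lesssim I$.

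For every admissible pair we also have, with $C_n$ independent of $z$,
$$
F_n(x+z)=(1+o(1))\,C_n\,\pi_{x+z}\,e^{-\lambda z}\qquad\text{for }z=o(w). \tag{4.8}
$$
If $I\to\infty$, this follows from the same tilted local limit theorem. If $I$ is bounded, it follows from (4.2). Indeed, the limit of $(x-c_n)/W_n$ is at most the mean of an exponential tilt of $h$, so it is smaller than $r$.

**Lemma 4.4.** *Let $(n,b_n)$ be admissible. Write $a=a_n$ and $b=b_n$, and evaluate $\lambda,w,E,I$ at $(n,b)$. Suppose that $a=o(b)$, and that either $a=o(E)$, or $I\to\infty$ and $a\le\varepsilon E$. Let $0<\rho\le1/2$. Then there is $n'<n$ such that, along a subsequence,*
$$
a\,(\lambda(n',b)-\lambda)\to s,\qquad\max(s,\operatorname{dist}(n,n'))\to\rho,\qquad\frac{\Delta_{n'}-b}a\xrightarrow{\ d\ }G' .
$$
*Here $G'(du)=Ce^{-T(u)}G(du)$ on $(-1,1)$, for a Lipschitz function $T$ with $T'\asymp s$. If $a=o(E)$, then this identity holds on $\mathbb R$ with $T(u)=su$, and $a=o(E(n',b))$.*

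*Proof.* Let $n'$ be the largest size below $n$ at which $\operatorname{dist}(n,n')\ge\rho$ or $a(\lambda(n',b)-\lambda)\ge\rho$. For $n'\le n''\le n$, Lemma 2.1 gives $b_{n''}=b+O(a)\sim b$. So $(n'',b)$ is admissible, by (2.1) and (2.3). We mark its parameters with two primes.

Suppose that $\lambda a$ is bounded. Then $a=o(E)$, and $a^2=(\lambda a)(a/E)w^2=o(w^2)$. We claim that $a=o(w'')$ for all $n''>n'$. If $I''\to\infty$, this holds because $w''=\sqrt{I''}/\lambda''$ and $\lambda''a$ is bounded. If $I''$ is bounded, then $n''\sim n$ by (2.3), so $w''\asymp W_n\gtrsim w$. By (4.6), each step therefore changes $a\lambda''$ by $o(1)$. The assertions follow by comparing (4.8) at $n$ and at $n'$.

Suppose that $\lambda a\to\infty$. Then $I\to\infty$. By (4.6), each step changes $a\lambda''$ by $o(1)$, and
$$
\lambda''\sim\lambda,\qquad n-n'\lesssim w^2/(av)=o(n). \tag{4.9}
$$
For $|x-b|\le\varepsilon E$, (4.6) also gives $w(n',x)\sim w(n,x)$ and
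$$\lambda(n',x)-\lambda(n,x)\asymp\lambda(n',b)-\lambda .$$
The last relation is an asymptotic equality if $x-b=o(E)$. The exponent in (4.7) has $x$-derivative $-\lambda(n,x)$. So the assertions follow by comparing (4.7) at $n$ and at $n'$. ∎

*Proof of Proposition 4.3.*

**Step 1: $G$ is normal, gamma or reflected gamma.** By (4.2) and (4.3), the limit of $(b_0-c_{n_0})/W_{n_0}$ is smaller than $r$. The means of the tilts of $h$ increase to $r$. So $I$ is bounded at $(n_0,b_0)$, and $a_0=o(E)$.

The increasing affine maps that send $G$ to an exponential tilt of itself form a closed group. By Lemma 4.4 with $\rho\downarrow0$, this group is not discrete. Hence it contains a one-parameter subgroup. Differentiating along it gives, in the sense of distributions,
$$(\zeta G)'=(s'u+c)\,G$$
for a non-zero affine function $\zeta$. Here $s'\neq0$, since a non-degenerate law is not invariant under an affine flow.

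If $\zeta$ is constant, then $G$ is normal. Otherwise, after a shift, $G$ has a density $C|u|^{\beta-1}e^{-c'|u|}$ on one half-line. We exclude the two gamma cases below. In each we normalize $a_n,b_n$ so that $G$ has endpoint $0$ and scale $1$.

In these cases, the identity in Lemma 4.4 forces $G'$ to have endpoint $0$, and it forces $s>0$. Hence $b_{n'}=b+o(a)$. The scale of $G'$ is smaller than $1$ in the gamma case and larger than $1$ in the reflected case. We use $\rho=1/2$.

**Step 2: $G$ is not gamma.** Let $n\le n_0$ be the least size with
$$
|b_n-b_0|\le a_0-a_n,\qquad\lambda(n,b_n)\,a_n\le2 .
$$
The size $n_0$ qualifies. The pair $(n,b_n)$ is admissible. Moreover $a_n=o(E)$: this is clear if $I\to\infty$, and otherwise $E\asymp W_{n_0}$.

Lemma 4.4 gives $n'<n$ with $a_{n'}\sim a_n/(1+s)$ and $b_{n'}=b_n+o(a_n)$. Also
$$\lambda(n',b_{n'})\,a_{n'}\le\frac{2+s}{1+s}+o(1).$$
So $n'$ qualifies too, a contradiction.

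**Step 3: the reflected gamma case.** Since $\Delta_n\ge0$ and $G$ is unbounded below, $a_n=o(b_n)$. Let $n\le n_0$ be the least size with $(n,b_n)$ satisfying
$$
|b_n-b_0|\le a_n-a_0,\qquad a_n\le\varepsilon E(n,b_n).
$$
Write $a=a_n$ and $b=b_n$. Then $b\sim b_0$. The pair $(n,b)$ is admissible, because $b\le nv(1/W_n)$ implies $E\asymp W_n$ and hence $b\ge b_0-O(W_n)$. If $a=o(E)$, then Lemma 4.4 produces a smaller qualifying size. So $a\asymp E$.

The interval $B_0=[b_0-a_0,b_0]$ lies within $\varepsilon E$ of $b$. Since $F_{n_0}(B_0)\gtrsim1$, (4.1) gives
$$
n_0\,\pi(B_0)\gtrsim W_{n_0}Z_{n_0}. \tag{4.10}
$$

Suppose that $I$ is bounded. Then $n_0-n=O(nW_n/c_n)$ by (2.3). On $B_0$ we have $x\le nv(2\lambda)$, so the density in (4.2) is bounded below there. By (4.10), $Z_n\gtrsim Z_{n_0}$. Hence the sizes $n$ are regular, and the limit of $\mu_n$ has polynomial growth by (4.3). Proposition A.1 then gives $G\in\mathcal S$, which is false.

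So $I\to\infty$. Take $n'$ from Lemma 4.4. By (4.9), $k:=n-n'\lesssim1/(\lambda v)$. In Step 4 we find a constant $C$ such that, for every fixed $L$,
$$
F_{n'}(A)\le C\,F_n(A)+o(1),\qquad A=[b-(L+1)a,\ b-La]. \tag{4.11}
$$
As $L\to\infty$, this contradicts the fact that $G'$ has a larger scale than $G$.

**Step 4: proof of (4.11).** The exponent in (4.7) has $n$-derivative $\Lambda(\lambda)\in[0,\lambda v]$. Hence $Z_{n'}F_{n'}\asymp Z_nF_n$ within $\varepsilon E$ of $b$, and $Z_{n'}\gtrsim Z_n$.

Summing (4.7) over $B_0$ gives $Z_n\gtrsim n\pi(B_0)e^{-C_1I}/w$ for a constant $C_1$. Since $a/W_{n_0}\lesssim E/w=\sqrt I$, (4.3) and (4.10) give $\pi(A)\le e^{o(I)}\pi(B_0)$. Thus
$$
n\,\pi(A)/w\le Z_n\,e^{(C_1+o(1))I}. \tag{4.12}
$$

Put $R=1/\lambda$ and $g_N(z)=\mathbb P_q(S_N=z,\ \max_i\xi_i\le R)$. Classify the sequences of size $n'$ by the ordered list of their entries above $R$. A list $(x_1,\dots,x_j)$ has weight
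$$
\binom{n'}j\prod_i\pi_{x_i}\cdot g_N(z),\qquad N=n'-j,\quad z=n'-1-\sum_ix_i .
$$
At size $n$ the same list has a larger binomial coefficient, and $g_N(z)$ is replaced by $g_{N+k}(z+k)$.

Lists with maximum in $A$ and $j>n'/2$ have total weight at most $n\pi(A)e^{-n}$, because $q((R,\infty))\to0$. Since $I=o(n)$, this is $o(Z_n)$ by (4.12). So assume that $N\ge n'/2$.

Fix a large constant $M$. For $|t|\le M\lambda$, let $q^{(t)}$ be the law proportional to $q_ie^{ti}\mathbf 1_{i\le R}$. Its variance is $O_M(V(R))$. It is at least $cV(R)$ for $t\ge0$ and at least $cV(R\wedge|t|^{-1})$ for $t<0$, with $c$ independent of $M$. Its mean is $1-v+O_M(\lambda V(R))$, where $\lambda V(R)\asymp E/n=o(v)$.

Suppose first that $z/N$ is the mean of some $q^{(t)}$. Then $z+k$ differs from the $q^{(t)}$-mean of $S_{N+k}$ by $O(kv)=o(w)$. The normal local limit theorem of Lemma 2.2 gives
$$
\frac{g_{N+k}(z+k)}{g_N(z)}\sim\Big(\sum_{i\le R}q_ie^{t(i-1)}\Big)^k\ge\big(1-O_M(\lambda v)\big)^k\ge c_M>0 .
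$$
So the lists of this kind with maximum in $A$ have weight $O_M(Z_nF_n(A))$.

For all other $z$, tilt by $t=\pm M\lambda$. By Lemma 2.2 and (2.2),
$$
\mathbb P_{q^{(0)}}(S_N=z)\le\frac{C_M}w\exp\Big(-N\int_0^{M\lambda}s\operatorname{Var}(q^{(\pm s)})\,ds\Big)\le\frac{C_M}w\,e^{-c'M^\delta I},
$$
with $c'$ independent of $M$. So the remaining lists with maximum in $A$ have weight at most $C_M\,n\pi(A)e^{-c'M^\delta I}/w$. Choose $M$, independently of $L$, such that $c'M^\delta>C_1+1$. By (4.12) this weight is $o(Z_n)$. This proves (4.11) and the proposition. ∎

### 4.5 From a sparse sequence to all sizes

**Proposition 4.5.** *We have $D(x)\to\infty$. If $G$ is not normal, then $(\Delta_n-c_n)/W_n$ and $(n-S_n-c_n)/W_n$ converge to the same stable law, of index $\alpha\in[1,2)$.*

*Proof.* If $G$ is normal, the first claim follows from Lemma 3.1. So suppose that $G$ is not normal.

By Proposition 4.3 the sequence $n_0$ is regular. By (4.3) it falls under alternative (iii) of Proposition A.1. Thus $G\in\mathcal S$, and $D\to\infty$ by Lemma 3.1. Also $h$ is not normal, so the setting is plain.

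Write $h_\kappa$ for the law proportional to $e^{\kappa u}h(u)$, and $\chi(z)=\log\int e^{zu}h(u)\,du$. The function $\chi''(z)=\sigma^2+\int y^2e^{-zy}\,\Pi(dy)$ is strictly decreasing. By (2.2),
$$
\chi''(z)\gtrsim z^{\delta-2}\qquad(z\to\infty). \tag{4.13}
$$
Distinct tilts of $h$ have distinct types. Otherwise $\chi''(Az+B)=A^{-2}\chi''(z)$ for some $(A,B)\ne(1,0)$, and this contradicts either monotonicity or (4.13).

Put
$$\rho_n=\frac{|b_n-c_n|}{W_n}+\Big|\log\frac{a_n}{W_n}\Big|.$$
For a constant $M>\limsup\rho_{n_0}$, let $n_1$ be the largest size below $n_0$ with $\rho_{n_1}\ge M$. Put $n_1=1$ if there is none. If $n_1\to\infty$, then $\rho_{n_1}\to M$ by Lemma 2.1 and (2.3).

**Step 1: every sequence $n\to\infty$ in $[n_1,n_0]$ is regular.** We must bound $\mu_n$ on compact sets. If $n_0-n=O(nW_n/c_n)$, then (4.2) gives $Z_n\gtrsim Z_{n_0}$, because the limit of $\mu_{n_0}$ charges every left half-line. The bound then follows from (4.3).

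Otherwise fix $t>0$, and let $n'=n+\lfloor t\,nW_n/c_n\rfloor$, which is at most $n_0$. By (4.2), $\mu_n$ is bounded on compact subsets of $(-\infty,r)$. Since $\rho_{n'}\le M$ and $G$ is unbounded below, the rescaled law $F_{n'}$ charges a fixed such subset. Hence $Z_{n'}\lesssim Z_n$. Now (4.2) at size $n'$ bounds $\mu_n$ on compact subsets of $(-\infty,r+t)$, and $t$ is arbitrary.

As $G\in\mathcal S$ is not normal, all these sequences fall under alternative (iii).

**Step 2: for large $M$, the ratio $n_1/n_0$ does not tend to $1$.** Suppose that it does. Then $n_1$ and $n_0$ have the same density $h$, and so the same $\kappa$. In the window around $n_1$, the value of $\rho$ at time $t$ tends to $|o_t+u_*|+\rho_*$. Here $o_t$ is as in Proposition A.1, and the constants $u_*,\rho_*$ depend only on $h$ and $G$.

Take $M>2|u_*|+\rho_*$. Then $|o_0|>|u_*|$, so $|o_t+u_*|$ is strictly increasing for $t\ge 0$. Hence $\rho$ exceeds $M$ at small positive times. By Lemma 4.2 and $\limsup\rho_{n_0}<M$, these times precede $n_0$. This contradicts the choice of $n_1$.

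**Step 3: $h$ is tempered stable.** By Step 2, the sequence $\lfloor tn_0\rfloor$ is regular for all $t$ in some interval. For these $t$, the convolution power $h^{*t}$ has a tilt of the type of $G$. This means that $t\chi''(z)=A_t^2\chi''(A_tz+B_t)$ for large $z$.

So the group of increasing affine maps that preserve $\chi''$ up to a factor near infinity is uncountable. By monotonicity and (4.13), it contains no translation. It is therefore a dense group of dilations about a common point $-\vartheta$. Since $\chi''$ is analytic,
$$
\chi''(z)=C(z+\vartheta)^{\alpha-2},\qquad\delta\le\alpha<2,\quad\vartheta\ge0. \tag{4.14}
$$

For every other regular sequence, the density $h$ has a tilt of the type of $G$. So it satisfies (4.14) with the same $\alpha$. In particular it is not log-gamma, and $o_t\equiv0$.

The Lévy measure in (4.14) is $Cy^{-1-\alpha}e^{-\vartheta y}\,dy/\Gamma(2-\alpha)$. Our normalization determines $C$, and the centring determines $h$, as continuous functions of $\vartheta$. Moreover $C$ increases to infinity with $\vartheta$.

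Put $\Theta=C\vartheta^\alpha$. This number is invariant under affine maps, and it is multiplied by $t$ when $n$ is replaced by $\lfloor tn\rfloor$. Likewise, $C(\vartheta+\kappa)^\alpha$ depends only on $G$, and the scale of $h_\kappa$ relative to $G$ is proportional to $C^{1/\alpha}$. Hence, along regular sequences, $\lim\rho_n$ is a continuous function of $\Theta\in[0,\infty)$ which tends to infinity with $\Theta$.

**Step 4: conclusion.** Let $\Theta_0$ be the value for $n_0$. Enlarge $M$ so that it exceeds $\lim\rho_n$ for all $\Theta\le\Theta_0$. Suppose that $n_1\to\infty$ along a subsequence.

If $n_0/n_1$ is bounded, then the value of $\Theta$ for $n_1$ is at most $\Theta_0$. If $n_0/n_1\to\infty$, then all sequences $\lfloor tn_1\rfloor$ with $t>1$ are regular and have $\rho\le M$. So $t\Theta$ is bounded in $t$, and $\Theta=0$. Both cases contradict $\rho_{n_1}\to M$.

Thus $n_1$ is bounded. Every sequence of sizes is regular, and the same argument gives $\Theta=0$ for all of them. So $(n-S_n-c_n)/W_n$ converges to an $\alpha$-stable law, and $\alpha\ge1$ because $m<\infty$.

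The parameter $\kappa\ge0$ is now the same along all sequences. By Lemma 4.2, $Z_{n'}/Z_n\to e^\kappa$ as $n\to\infty$, where $n'=n+\lfloor nW_n/c_n\rfloor$. Since $Z_n=\mathbb P(S_n=n-1)\le1$, iteration forces $\kappa=0$. Hence $(\Delta_n-c_n)/W_n$ converges to the law with density $h$. ∎

### 4.6 Proof of the main theorems

The list in Theorem 1.1 follows from Proposition 3.3 if $D$ is bounded, and from Proposition 4.5 otherwise.

The four families are disjoint. Indeed, the laws in the fourth family belong to $\mathcal S$, and the others do not. The law $M_\alpha$ is bounded below. It has all moments, because $1-\Phi_1(x)\le\int_x^\infty f_1(-y)\,\Pi(dy)/f_1(0)$.

So the necessary conditions in Theorem 1.2 follow from the same two propositions. For the last claim in c), note that $m=1$ and $\alpha>1$ would make $D$ bounded, by Karamata's theorem.

Conversely, the conditions in a) imply that $\xi$ is attracted to the normal law. The conditions in b) imply that $X$ is a centred $\alpha$-stable process. In both cases $D$ is bounded, and Lemma 3.1 gives (1.3).

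This also shows that the first three families occur. For the Gumbel law, take a critical law with $p_k\sim ce^{-\sqrt k}$. The fourth family occurs for subcritical laws with $p_k$ regularly varying of index $-1-\alpha$, by [13, Thm. 1] for $1<\alpha\le2$ and by [15] for $\alpha=1$.

In Corollary 1.3 a), $D$ is unbounded, and a non-normal stable limit would force infinite variance. In b), $d(x)=O(x^{-\varepsilon})$. But $D\to\infty$ would make $d$ slowly varying, since $-xd'(x)/d(x)\le1/D(x)$. So the fourth family is excluded. Parts a) and b) of Theorem 1.2 cover exactly the max-domains of attraction that are compatible with the assumptions. ∎

## Appendix A. A functional equation

**Proposition A.1.** *Let $h$ be the density of a law in $\mathcal S$, let $\mu$ be a Radon measure, and let $J$ be an open interval. Suppose that*
$$G_t(du)=C(t)\,h(u-t)\,\mu(du),\qquad t\in J,$$
*is a continuous family of laws of the type of a non-degenerate law $G$. Suppose also that it has no limit point of that type at a finite endpoint of $J$. Then one of the following holds.*

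(i) *$G$ is normal.*

(ii) *$G\notin\mathcal S$, and $\mu([-k,k])\ge e^{ck^2}$ for some $c>0$ and all large $k$.*

(iii) *$G\in\mathcal S$, and for some $\kappa$ each $G_t$ is the tilt $h_\kappa\propto e^{\kappa u}h(u)$, shifted by $t+o_t$. Either $o_t\equiv0$, $J=\mathbb R$ and $\mu(du)\propto e^{\kappa u}du$; or $h$ is log-gamma, that is, $h(u)\propto\exp(Bu-Ae^{qu})$, and $|o_t|$ is strictly increasing.*

*Proof.* **Differential equations.** No non-zero affine function $\zeta$ satisfies $(\zeta G)'=cG$, since its flow would preserve $G$. Hence the affine map that sends $G$ to $G_t$ is locally a smooth function of finitely many ratios $\int\phi_i\,dG_t/\int\phi_0\,dG_t$, with test functions $\phi_i$. These ratios are smooth in $t$.

So there is an affine velocity field $\zeta_t(u)=\alpha_tu+\beta_t$, smooth in $t$, with $\partial_tG_t=-(\zeta_tG_t)'$. Put $H=h'/h$ and $H_t(u)=H(u-t)$, and write a dot for $\partial_t$. Then
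$$
(\zeta_tG_t)'=(H_t-\dot C/C)\,G_t\qquad\text{on }(-\infty,r+t). \tag{A.1}
$$

The field does not vanish identically for all $t$. Otherwise $G_t$ is constant, so $J=\mathbb R$ and $r=\infty$. Then $h(u'-t)/h(u-t)$ is constant in $t$ for two points $u\ne u'$, which contradicts the finiteness of $\int e^{zu}h$ for all $z\ge0$.

Let $J'$ be a component of $\{t\in J:\zeta_t\not\equiv0\}$, and let $t\in J'$. By (A.1), on each component of $\{u<r+t:\zeta_t(u)\ne0\}$, the measure $\mu$ either vanishes or has a smooth positive density.

Call $u<r+t$ *singular* if neither alternative holds near $u$. A singular point $u_*$ is the zero of $\zeta_t$. On either side of it, $G_t$ vanishes or has a density $\asymp|u-u_*|^p$, and there may be an atom at $u_*$. So the existence of a singular point implies $G\notin\mathcal S$.

Where $\mu$ has a positive density $e^g$, equation (A.1) reads
$$
\zeta_t\,(g'+H_t)=H_t-\gamma_t, \tag{A.2}
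$$
with $\gamma_t$ independent of $u$. Here $g'+H_t$ is the logarithmic derivative of the density of $G_t$. Since $g'$ does not depend on $t$, differentiation in $t$ gives
$$
\zeta_t(\zeta_t-1)\,H_t'=\dot\zeta_t\,(H_t-\gamma_t)+\zeta_t\dot\gamma_t . \tag{A.3}
$$
A smooth solution of a first-order linear equation is analytic at a regular singular point. Indeed, its Taylor series converges, and no non-zero homogeneous solution is flat. We use this fact below.

**Case 1: $r<\infty$, and for some $t\in J'$ the measure $\mu$ has a positive density just below $r+t$.** For slightly smaller $t'$, the law $G_{t'}$ has endpoint $r+t'$ and density $\asymp h(u-t')$ near it. Comparing two such times gives $h(r-y)\asymp h(r-Ay)$ as $y\downarrow0$, where $A$ is the ratio of their scales. As $h$ is flat at $r$, we have $A=1$.

So $\zeta_{t'}\equiv1$, and (A.1) shows that $G_{t'}$ is a tilt of $h$ shifted by $t'$. Thus $G\in\mathcal S$ and there are no singular points. This argument therefore applies at every time in $J'$. Hence $\zeta_t\equiv1$ on $J'$, so $J'=J=\mathbb R$, and (iii) holds with $o_t\equiv0$.

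**Case 2: there is a singular point.** Then $G\notin\mathcal S$, so Case 1 never occurs. Every $G_t$ with $t\in J'$ has exactly one singular point. It is a singular point of $\mu$, so it does not move, and we take it to be $0$. Thus $\zeta_t(u)=\alpha_tu$.

The density of $\mu$ is positive on a half-line $U$. We take $U=(0,\infty)$ if possible, and $U=(-\infty,0)$ otherwise. In the variable $x=u-t$, equation (A.3) becomes
$$
(x-x_1)H'(x)=pH(x)+\text{const}\quad\text{on }U-t,\qquad x_1=\frac1{\alpha_t}-t,\quad p=\frac{\dot\alpha_t}{\alpha_t^2}.
$$

Suppose that $H$ is affine far out on this half-line. Then it is affine on all of $U-t$. By (A.2), $G_t$ has a density $c|u|^{p'}e^{su}$ on $U$. Integrability requires $s\ne0$, so $H$ has non-zero slope. The slope is negative because $h$ is integrable. Dividing by $h(u-t)$ gives (ii).

Otherwise $H''/H'=(p-1)/(x-x_1)$ far out, with $p\ne1$. So $p$ and $x_1$ do not depend on $t$. Then $\alpha_t=1/(x_1+t)$, and hence $p=-1$. Thus
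$$h(x)=c\,|x-x_1|^Ae^{Bx}\quad\text{on }U-t,\qquad A\neq 0 .$$
The right tail of $h$ excludes $U=(0,\infty)$. Smoothness of $H$ gives $x_1+t>0$.

By (A.2), $G_t$ has a density $c|u|^{p'}(x_1+t-u)^A$ on $U$, and integrability gives $A<0$. Since $\alpha_t$ does not tend to zero at a finite time, $J'=J$. The scale of $G_t$ is proportional to $x_1+t$, so $J$ extends down to $-x_1$. Then the formula for $h$ holds for all $x<x_1$, and $h$ is unbounded. This is impossible.

**Case 3: $r=\infty$, and $\mu$ has a smooth positive density on $\mathbb R$.** Now (A.3) holds on $\mathbb R$. Suppose that $\alpha_t\ne0$ for some $t\in J'$. The equation then has two real regular singular points, and a regular singular point at infinity. So $H$ is entire with polynomial growth, and hence a polynomial.

An infinitely divisible law with a density of the form $e^{\text{polynomial}}$ is normal, by [18, Thm. 26.1]. So $(H_t-\gamma_t)/\zeta_t$ is a smooth quotient of two non-constant affine functions, and is therefore constant. By (A.2), $G_t$ is not integrable, a contradiction.

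Thus $\zeta_t\equiv\beta_t\ne0$ on $J'$. If $\beta_t=1$ for some $t$, then $g'$ is constant by (A.2), and (iii) holds with $o_t\equiv0$.

Otherwise (A.3) has constant coefficients. If $H$ is affine, then (A.2) gives (i). If not, then $H(u)=B-Aqe^{qu}$, where the right tail of $h$ forces $A,q>0$. By (A.2), $G_t$ has a density proportional to
$$\exp\big(B_tu-Ae^{q(u-t)}/\beta_t\big).$$
So $\beta_t>0$, and $G_t$ is a tilt of $h$ shifted by $t+o_t$, where $e^{qo_t}=\beta_t$. The laws $G_t$ are translates of one another, so the tilt does not depend on $t$. They move with speed $\beta_t$, so $\dot o_t=e^{qo_t}-1$. It follows that $\beta_t$ does not vanish in finite time, so $J'=J$, and $|o_t|$ is strictly increasing. This is (iii). ∎
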